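\documentclass{article}
\usepackage{amsmath,amssymb}
\def\ol{\overline}
\def\Re{\mathop{\rm Re}}
\begin{document}
\title{On the Gordon decomposition of the energy-momentum and the spin
currents for fields of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a classical massive field of arbitrary spin. Its Lagrangian is
bilinear, of any derivative order, and implies the Klein-Gordon equation.
We prove that the canonical currents have a Gordon decomposition on every
Riemann-Cartan--Yang-Mills background, and we construct the gravitational
moments $\check M_\alpha$ and $M_{\alpha\beta}$ which couple to torsion
and curvature. For a single spin $s>0$ in flat spacetime, we then find all
bilinear relocalizations with a separately conserved spin. Up to
improvement terms they form a plane. Those generated by a Lagrangian form
a line in it, which consists exactly of the Gordon decompositions. No
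three-form generates the Belinfante-Rosenfeld relocalization, from either
the canonical or the convective currents; this settles a question of Hehl,
Mac\'{\i}as, Mielke, and Obukhov. For the massless Dirac field, no
equivalent bilinear Lagrangian has a conserved canonical spin. Finally,
the translational and the Lorentz gyrogravitational factors both equal the
gyromagnetic factor, for every spin.
\end{abstract}

\section{Introduction}

The electric current of a spinning particle has two origins: the particle
moves, and it rotates. For the electron, Gordon \cite{gordon} separated
the two contributions. He wrote the Dirac current as a {\it convective}
current of Klein-Gordon type plus the derivative of a {\it polarization},
from which the magnetic moment can be read off.

Mass-energy and spin, the two charges of Poincar\'e gauge gravity, are
transported in the same two ways. Building on \cite{erice,Au}, Hehl,
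Mac\'{\i}as, Mielke, and Obukhov \cite{HMMO} decomposed the corresponding
currents of the free Dirac field. They obtained a translational moment
$\check M_\alpha$ and a Lorentz moment $M_{\alpha\beta}$, and showed that
a single three-form $U$ generates both. The convective energy-momentum is
symmetric. The convective spin is therefore conserved by itself, and it is
the spin of Hilgevoord, Wouthuysen, and De Kerf \cite{HW}. Obukhov
\cite{Ob} extended the decomposition to a Riemann-Cartan spacetime, where
the moments couple to torsion and curvature.

Higher spins have been treated case by case. Seitz \cite{seitz} dealt with
the spins $1$, $3/2$, and $2$, see the account in \cite{KRH}. More
recently, conserved spin currents were needed for spin hydrodynamics,
where relocalizations are called pseudo-gauge transformations \cite{SW}.
They were worked out for the Proca field in \cite{WWS} and for the
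Rarita-Schwinger field in \cite{BGS}. The procedure has been described as
valid for any spin \cite{KRH,OST}, but we know of no proof for a general
wave equation. The usual derivation does not provide one. If we substitute
$\Psi=i\beta^\alpha D_\alpha\Psi/m$ into the currents, we meet the
matrices $\beta^{(\alpha}\beta^{\beta)}$, and these reduce to the metric
only for a Clifford algebra.

Two further questions arise already for the electron. Kirsch, Ryder, and
Hehl \cite{KRH} suggested that Gordon's method is the only way to a
conserved relativistic spin density. Is this so? And is the
Belinfante-Rosenfeld symmetrization \cite{BR} generated by a total
derivative in the Lagrangian, as other improvements are \cite{gieres}? In
\cite{HMMO} this was excluded for three-forms $U(\Psi,D\Psi)$ with a
vanishing spin superpotential, starting from the canonical currents. The
case of the convective currents was left open.

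In this article we answer these questions for all spins. We replace the
Clifford algebra by an identity between polynomial matrices (Sec.~2). It
says that the Lagrangian differs from a Klein-Gordon Lagrangian by a total
derivative and a term {\it quadratic} in the field equation. The quadratic
term does not contribute to the currents, and the total derivative yields
the moments (Sec.~3). In Secs.~4 to 6 we classify the conserved spin
currents and decide which of them belong to a Lagrangian. In Sec.~7 we
compute the gravitational $g$-factors. The results are the statements (I)
to (VI).

\section{Massive fields of arbitrary spin}

We put $\hbar=c=1$ and follow the conventions of \cite{HMMO}, see the
Appendix. The matter field $\Psi$ is a zero-form with values in a
finite-dimensional complex representation of $SL(2,\mathbb C)$. The
representation carries an invariant nondegenerate hermitian form
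$\ol{u'}u$, in general indefinite, to which all adjoints refer. In
addition, $\Psi$ may have internal indices. Its covariant derivative is
\begin{equation}
D\Psi=\left(d+\Gamma^{\alpha\beta}\ell_{\alpha\beta}+eA^K\tau_K\right)\Psi
=\vartheta^\alpha D_\alpha\Psi\,,
\end{equation}
with anti-self-adjoint generators $\ell_{\alpha\beta}$ and $\tau_K$. The
spin matrices are $s_{\alpha\beta}:=-2i\ell_{\alpha\beta}$. In a repeated
derivative, $D$ acts on all indices, and the order of the derivatives is
kept.

By a {\it bilinear} we mean a finite sum of terms
\begin{equation}\label{bil}
\ol{D_{\alpha_j}\cdots D_{\alpha_1}\Psi}\;C^{\alpha_1\dots\alpha_r}\,
D_{\alpha_{j+1}}\cdots D_{\alpha_r}\Psi\,,
\end{equation}
possibly with further free indices. The matrices $C$ are constant Lorentz
invariant tensors and act trivially on the internal indices. Our
Lagrangian is $L={\cal L}\,\eta$, where ${\cal L}$ is a real scalar
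bilinear. The currents and the field equation $E=0$ are defined by
\begin{equation}\label{var}
\delta L=\delta\vartheta^\alpha\wedge\Sigma_\alpha
+\delta\Gamma^{\alpha\beta}\wedge\tau_{\alpha\beta}
+\delta A^K\wedge J_K+2\Re(\ol{\delta\Psi}E)\,\eta+\hbox{exact form}.
\end{equation}
Since the coupling is minimal, these are the {\it canonical} Noether
currents.\footnote{All indices of $\Psi$ are frame indices. If a vector
field is treated as a one-form instead, its Lagrangian contains the
torsion explicitly when written in frame components. We do not count this
as minimal coupling.} We write $\cong$ for equality on solutions. The
background is called {\it flat} if the torsion $T^\alpha$, the curvature
$R^{\alpha\beta}$, and the gauge field strength $F^K$ all vanish. We then
have the Noether laws
\begin{equation}\label{cons}
D\Sigma_\alpha\cong0\,,\qquad
D\tau_{\alpha\beta}+\vartheta_{[\alpha}\wedge\Sigma_{\beta]}\cong0\,.
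\end{equation}

Take a flat background, with $\vartheta^\alpha=dx^\alpha$ and
$\Gamma=A=0$, and a plane wave $\Psi=u\,e^{-ip\cdot x}$ with arbitrary
real $p$. Every bilinear is then constant. In particular,
${\cal L}=\ol u\Lambda(p)u$ and $E=\Lambda(p)\Psi$, with a self-adjoint
and Lorentz covariant polynomial matrix $\Lambda(p)$. We call $\Lambda$
the {\it symbol} of ${\cal L}$. Our assumption on the dynamics is that
$\Lambda$ has a {\it Klein-Gordon divisor} \cite{UV}, that is, a
polynomial matrix $\Delta(p)$ with
\begin{equation}\label{div}
\Delta\Lambda=\Lambda\Delta=G\,,\qquad G(p):=\frac{m^2-p^2}{2m}\,,
\qquad m>0\,.
\end{equation}
Thus the Klein-Gordon equation follows from the free field equation by
differentiation. This holds for the equations of Dirac, Proca,
Duffin-Kemmer, Rarita-Schwinger, and Fierz-Pauli, and for those of Singh
and Hagen \cite{SH} for any spin. Since $\Delta=G\Lambda^{-1}$, the
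divisor is self-adjoint and covariant. We denote the mass shell $p^2=m^2$,
$p_0>0$ by $H$.

Let the plane wave be a solution. A constant variation
$\delta\vartheta^\beta=h^\beta{}_\alpha dx^\alpha$ acts on all derivatives
of $\Psi$ like the shift $\delta p_\alpha=-h^\beta{}_\alpha p_\beta$. The
exact form in (\ref{var}) is then the derivative of a constant form, and
${\cal L}=0$. Hence
\begin{equation}\label{pw}
\Sigma_\alpha=p_\alpha\,n^\beta\eta_\beta\,,\qquad
n^\alpha:=-\,\ol u\,\frac{\partial\Lambda}{\partial p_\alpha}\,u\,.
\end{equation}
The vector $n^\alpha$ is the particle number current. If a dot denotes the
operator $p_\alpha\partial/\partial p_\alpha$, the number density in the
rest frame is $p\cdot n/m=-\ol u\dot\Lambda u/m$.

We call a real scalar bilinear $\rho$, with symbol $N(p)$, an {\it
admissible density} if it reproduces this value:
\begin{equation}\label{adm}
\ol uN(p)u=-\frac1m\,\ol u\dot\Lambda(p)u\qquad\hbox{for}\quad
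p\in H,\quad\Lambda(p)u=0\,.
\end{equation}
There always is one. If ${\cal L}_r$ is the part of ${\cal L}$ with $r$
derivatives, we may take $\rho=-\frac1m\sum_r r{\cal L}_r$. For a first
order equation there is a simpler choice. By (\ref{div}) the mass term is
nondegenerate, so we can use it to define the hermitian form. Then
$\Lambda=m-\hat p$, with $\hat p:=\beta^\alpha p_\alpha$. Thus
$\dot\Lambda=\Lambda-m$, and $\rho=\ol\Psi\Psi$ is admissible.

Apply the dot to $\Lambda\Delta=G$ and multiply by $\Delta$ from the left:
\begin{equation}\label{dot}
\Delta\dot\Lambda\Delta+G\dot\Delta=-\frac{p^2}{m}\,\Delta\,.
\end{equation}
On $H$ the columns of $\Delta$ are annihilated by $\Lambda$. Therefore
(\ref{adm}) and (\ref{dot}) give $\Delta N\Delta=\Delta$ on $H$. A
polynomial which vanishes on $H$ is divisible by $G$ (see the Appendix).
Consequently
\begin{equation}\label{Q}
Q:=\frac{\Delta-\Delta N\Delta}{G}
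\end{equation}
is a {\it polynomial}. It is self-adjoint and covariant. Multiplication by
$\Lambda$ from both sides yields the identity on which the decomposition
rests:
\begin{equation}\label{key}
\Lambda=G\,N+\Lambda\,Q\,\Lambda\,.
\end{equation}

For a first order equation and $N=1$, eq.~(\ref{dot}) turns (\ref{Q}) into
$Q=(\Delta-\dot\Delta)/m$. In terms of the Harish-Chandra relation
$\hat p^{\,\nu}(\hat p^{\,2}-p^2)=0$, see \cite{HC}, we have explicitly
\begin{eqnarray}
\Delta&=&\frac1{2m}\Big[m+\hat p+\frac{\hat p^{\,2}-p^2}{m}
\sum_{j=0}^{\nu-1}\Big(\frac{\hat p}{m}\Big)^{j}\,\Big],\\
Q&=&\frac1{2m}\Big[1-\frac{\hat p^{\,2}-p^2}{m^2}
\sum_{j=0}^{\nu-1}(j+1)\Big(\frac{\hat p}{m}\Big)^{j}\,\Big].
\end{eqnarray}
The Dirac field has $\nu=0$ and $Q=1/2m$.

\section{Gordon decomposition of the canonical currents}

We now return to an arbitrary background. Write the admissible density as
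$\rho=\ol\chi\,{\sf N}\chi$, where $\chi=(\Psi,D_\alpha\Psi,\dots)$
collects the derivatives which occur in it and ${\sf N}$ is a constant,
invariant, self-adjoint matrix. For first order equations we can take
$\chi=\Psi$ and ${\sf N}=1$. The {\it convective Lagrangian} is
\begin{equation}\label{Lc}
L^{(c)}={\cal L}^{(c)}\eta:=\frac1{2m}\left(m^2\,\ol\chi\,{\sf N}\chi
-\ol{D^\alpha\chi}\,{\sf N}D_\alpha\chi\right)\eta\,.
\end{equation}
Its symbol is $GN$. On a flat background $\chi$ obeys the Klein-Gordon
equation if $E=0$. The dependence of $\chi$ on the potentials then drops
out of (\ref{var}), and the currents of $L^{(c)}$ are
\begin{eqnarray}
\Sigma^{(c)}_\alpha&=&{\cal L}^{(c)}\eta_\alpha
+\frac1m\Re\big(\ol{D^\gamma\chi}\,{\sf N}D_\alpha\chi\big)\,\eta_\gamma\,,
\label{Sc}\\
\tau^{(c)}_{\alpha\beta}&=&-\frac1m\Re\big(\ol{D^\gamma\chi}\,{\sf N}
\ell_{\alpha\beta}\chi\big)\,\eta_\gamma\,,\label{tc}\\
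J^{(c)}_K&=&-\frac em\Re\big(\ol{D^\gamma\chi}\,{\sf N}
\tau_K\chi\big)\,\eta_\gamma\,.\label{Jc}
\end{eqnarray}
For $\chi=\Psi$ these formulas hold on every background. The current
(\ref{Sc}) is manifestly symmetric. On a flat background all three
currents are conserved by virtue of the Klein-Gordon equation.

In partial integrations we have to keep track of the torsion trace
$v_\alpha$, defined by $D\eta_\alpha=v_\alpha\eta$. For a three-form
$W=w^\alpha\eta_\alpha$,
\begin{equation}\label{parts}
dW=(D_\alpha w^\alpha+v_\alpha w^\alpha)\,\eta\,,\qquad
v_\alpha w^\alpha\eta=T^\alpha\wedge(e_\alpha\rfloor W)\,.
\end{equation}
Accordingly $E=E_0+E_1$. Here $E_0$ is a combination of covariant
derivatives of $\Psi$ with constant coefficients, and each term of $E_1$
contains $v_\alpha$ or one of its derivatives. Let $Q$ also stand for the
operator $Q(iD)$, with symmetrized derivatives, and consider
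\begin{equation}\label{rem}
{\cal N}:={\cal L}-{\cal L}^{(c)}-\Re(\ol{E_0}\,QE_0)\,.
\end{equation}
By (\ref{key}), this is a real scalar bilinear with {\it vanishing
symbol}. Nothing else about ${\cal N}$ is used up to eq.~(\ref{null}).

First we move all derivatives to the right factor by the Leibniz rule,
without commuting any of them. Up to the divergence $D_\alpha(\dots)^\alpha$
of a bilinear, ${\cal N}$ becomes
\[
\sum_r\ol\Psi\,C^{\alpha_1\dots\alpha_r}D_{\alpha_1}\cdots
D_{\alpha_r}\Psi\,.
\]
Divergences have no symbol, hence $C^{(\alpha_1\dots\alpha_r)}=0$ for each
$r$. This means that $C=\frac1{r!}\sum_\pi(1-\pi)C$, where $\pi$ runs over
the permutations of the indices. Write $\pi=\pi_1\cdots\pi_k$ as a product
of transpositions of neighbors. Then
\[
1-\pi=\sum_{l=1}^k(1-\pi_l)\,\pi_{l+1}\cdots\pi_k\,.
\]
Thus $C$ is a sum of invariant tensors, each antisymmetric in some pair
$\alpha_j,\alpha_{j+1}$. In such a term we move the first $j$ derivatives
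back to the left factor. It takes the shape (\ref{bil}), with a
coefficient which is antisymmetric in the outermost derivatives of the two
factors.

Collect the remaining derivatives in a finite multiplet
$\Phi:=(\Psi,D_\alpha\Psi,D_\alpha D_\beta\Psi,\dots)$. The sum of all
terms is $\ol{D_\alpha\Phi}\,{\sf C}^{\alpha\beta}D_\beta\Phi$, with
${\sf C}^{\alpha\beta}=-{\sf C}^{\beta\alpha}$. We take the real part and
put ${\sf S}^{\alpha\beta}:=-im({\sf C}^{\alpha\beta}-
\ol{{\sf C}^{\alpha\beta}})$, the bar denoting the adjoint. The outcome is
\begin{equation}\label{normal}
{\cal N}\eta=\frac{i}{2m}\,\ol{D\Phi}\wedge{\sf S}\wedge D\Phi
-(D_\alpha w^\alpha)\,\eta\,,\qquad
{\sf S}:=\frac12\,{\sf S}^{\alpha\beta}\eta_{\alpha\beta}\,,
\end{equation}
with constant, invariant, self-adjoint matrices ${\sf S}^{\alpha\beta}$
and a real bilinear $w^\alpha$. The first term is a covariant version of
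the Jacobians known from the theory of null Lagrangians \cite{BCO}.

With $W=w^\alpha\eta_\alpha$, we introduce the three-form
\begin{equation}\label{U}
U:=W-\frac{i}{4m}\left(\ol\Phi\,{\sf S}\wedge D\Phi
-\ol{D\Phi}\wedge{\sf S}\,\Phi\right).
\end{equation}
The exterior derivative of the bracket is
\[
2\,\ol{D\Phi}\wedge{\sf S}\wedge D\Phi
+\ol\Phi\,D{\sf S}\wedge D\Phi+\ol{D\Phi}\wedge D{\sf S}\,\Phi
+\ol\Phi\,{\sf S}\wedge DD\Phi-\ol{DD\Phi}\wedge{\sf S}\,\Phi\,.
\]
We insert $D{\sf S}=T^\alpha\wedge(e_\alpha\rfloor{\sf S})$ and
$DD\Phi=(R^{\alpha\beta}\ell_{\alpha\beta}+eF^K\tau_K)\Phi$, where
$\ell_{\alpha\beta}$ acts on all indices of $\Phi$. Together with
(\ref{parts}) and (\ref{normal}), this gives
\begin{equation}\label{null}
{\cal N}\eta+dU=L^{(p)}:=T^\alpha\wedge\check M_\alpha
+R^{\alpha\beta}\wedge M_{\alpha\beta}+F^K\wedge P_K\,,
\end{equation}
with the {\it moments}
\begin{eqnarray}
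\check M_\alpha&:=&-\frac{i}{4m}\left[\ol\Phi\,(e_\alpha\rfloor{\sf S})
\wedge D\Phi+\ol{D\Phi}\wedge(e_\alpha\rfloor{\sf S})\,\Phi\right]
+e_\alpha\rfloor W\,,\label{MT}\\
M_{\alpha\beta}&:=&-\frac{i}{4m}\,\ol\Phi\left({\sf S}\,\ell_{\alpha\beta}
+\ell_{\alpha\beta}\,{\sf S}\right)\Phi\,,\label{ML}\\
P_K&:=&-\frac{ie}{2m}\,\ol\Phi\,\tau_K\,{\sf S}\,\Phi\,.\label{MP}
\end{eqnarray}

It remains to replace $E_0$ by $E$ in (\ref{rem}). Each term of
$\Re(\ol{E_0}QE_0-\ol EQE)$ contains a factor $v_\alpha$, possibly
differentiated. Repeated use of (\ref{parts}) brings this expression,
times $\eta$, into the form $T^\alpha\wedge(e_\alpha\rfloor W')$ plus an
exact form. We absorb it by adding $W'$ to $W$ in (\ref{MT}). Each term of
$W'$ still contains $E_0$ or a second $v_\alpha$, possibly differentiated.
Hence $W'\cong0$ whenever the torsion trace vanishes.

Now vary the potentials. A term quadratic in $E$ contributes nothing on
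solutions. On a flat background only the field strengths in $L^{(p)}$ need
to be varied, and
\[
\delta T^\alpha=D\delta\vartheta^\alpha+\delta\Gamma^{\beta\alpha}\wedge
\vartheta_\beta\,,\qquad
\delta R^{\alpha\beta}=D\delta\Gamma^{\alpha\beta}\,,\qquad
\delta F^K=D\delta A^K\,.
\]
We have thus proved our main result:
\medskip

(I) {\it Let $L$ be a bilinear Lagrangian, of any spin and any order, with
a Klein-Gordon divisor. Admissible densities exist. For each of them, for
arbitrary $\Psi$, and on every background,
\begin{equation}\label{master}
L=L^{(c)}+T^\alpha\wedge\check M_\alpha+R^{\alpha\beta}\wedge
M_{\alpha\beta}+F^K\wedge P_K+\Re(\ol EQE)\,\eta+\hbox{exact form}.
\end{equation}
On solutions, each canonical current is therefore the sum of the
corresponding currents of $L^{(c)}$ and $L^{(p)}$. On a flat background,
\begin{eqnarray}
\Sigma_\alpha&\cong&\Sigma^{(c)}_\alpha+D\check M_\alpha\,,\label{g1}\\
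\tau_{\alpha\beta}&\cong&\tau^{(c)}_{\alpha\beta}+DM_{\alpha\beta}
+\vartheta_{[\alpha}\wedge\check M_{\beta]}\,,\label{g2}\\
J_K&\cong&J^{(c)}_K+DP_K\,,\label{g3}
\end{eqnarray}
where $\vartheta_{[\alpha}\wedge\Sigma^{(c)}_{\beta]}=0$,
$D\Sigma^{(c)}_\alpha\cong0$, and $D\tau^{(c)}_{\alpha\beta}\cong0$.}
\medskip

The condition on $\rho$ is also necessary. On a plane wave solution,
(\ref{Sc}) equals $\rho\,p_\alpha p^\beta\eta_\beta/m$ and the derivative
of a bilinear vanishes. Thus (\ref{g1}) and (\ref{pw}) imply (\ref{adm}).

For the Dirac field, $E_0=(m-i\gamma^\alpha D_\alpha)\Psi$ and $Q=1/2m$.
From $\gamma^\alpha\gamma^\beta=o^{\alpha\beta}-i\widehat\sigma^{\alpha\beta}$
we get ${\cal N}=\frac i{2m}\ol{D_\alpha\Psi}\,\widehat\sigma^{\alpha\beta}
D_\beta\Psi$. Hence $\Phi=\Psi$, ${\sf S}={}^\ast\widehat\sigma$, and
$W=0$, and (\ref{U}) and (\ref{MT})-(\ref{MP}) become the expressions of
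\cite{HMMO}. On solutions, $W'$ adds the term
$v_\alpha v^\alpha\,\ol\Psi\Psi\,\eta/8m$ to $L^{(p)}$, in agreement with
\cite{Ob}.

The result extends to {\it several masses}. Suppose that
$\prod_j(m_j^2-p^2)\Lambda^{-1}$ is a polynomial, with distinct $m_j>0$.
Choose real polynomials $h_j$ with $h_j(m_i^2)=\delta_{ij}$, and write
$-\sum_r r{\cal L}_r=\ol\chi\,{\sf N}_0\chi$. Let $L^{(c)}$ be the sum of
the Lagrangians (\ref{Lc}) with the masses $m_j$, the matrices
${\sf N}_0/m_j$, and the multiplets $\chi_j=h_j(-D^\alpha D_\alpha)\chi$.
On free solutions each $\chi_j$ obeys its Klein-Gordon equation. The
symbol of $L^{(c)}$ is $y\dot\Lambda$, where
$y=\sum_jh_j(p^2)^2(p^2-m_j^2)/2m_j^2$. Both $y$ and $1-\dot y$ vanish at
every $p^2=m_j^2$. Hence
\[
Q:=\Lambda^{-1}(\Lambda-y\dot\Lambda)\Lambda^{-1}
=(1-\dot y)\Lambda^{-1}+(y\Lambda^{-1})\dot{\phantom{)}}
\]
is a polynomial, and the derivation of (I) goes through unchanged.

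\section{Relocalizations with a conserved spin}

From now on the background is flat and internal indices are omitted.
Unless stated otherwise, the field has one mass and a {\it single spin}
$s>0$. That is, the solutions at rest, $u\,e^{-imt}$, carry the spin $s$
representation of the rotation group. For these solutions we write
$\langle B\rangle:=\ol uNBu$, so that $\langle1\rangle=\rho=n^0$.

If we cancel one factor $\Lambda$ in (\ref{key}), we find
\begin{equation}\label{proj}
\Delta N=1-Q\Lambda\,,\qquad N\Delta=1-\Lambda Q\,.
\end{equation}
Suppose that $u$ is a solution at rest and $\ol{u'}Nu=0$ for all such
solutions $u'$. Then $\Delta Nu=0$, and so $u=0$. The form $\ol{u'}Nu$ is
thus nondegenerate, and by Schur's lemma it is definite.

A {\it relocalization} \cite{hehl76,HMMO} is the transition to the currents
\begin{equation}\label{reloc}
\hat\Sigma_\alpha\cong\Sigma_\alpha-DX_\alpha\,,\qquad
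\hat\tau_{\alpha\beta}\cong\tau_{\alpha\beta}
-\vartheta_{[\alpha}\wedge X_{\beta]}-DY_{\alpha\beta}\,.
\end{equation}
We admit real bilinear two-forms $X_\alpha$ and
$Y_{\alpha\beta}=-Y_{\beta\alpha}$ of any order. The new currents obey
(\ref{cons}). Therefore $\hat\tau_{\alpha\beta}$ is conserved if and only
if $\hat\Sigma_\alpha$ is symmetric. We call such a relocalization {\it
symmetric}.

The algebraic equation
$\vartheta_{[\alpha}\wedge\mu_{\beta]}=\tau_{\alpha\beta}$ has a unique
solution $\mu_\alpha[\tau]$, which is linear in $\tau$. The
Belinfante-Rosenfeld current is
$t_\alpha:=\Sigma_\alpha-D\mu_\alpha[\tau]$. Solving (\ref{reloc}) for
$X_\alpha$, we obtain
\begin{equation}\label{Shat}
\hat\Sigma_\alpha\cong t_\alpha+D\mu_\alpha[\hat\tau]+D\mu_\alpha[DY]\,.
\end{equation}
We speak of {\it improvement terms} if a double divergence
$D\mu_\alpha[DY]$ is added to the energy-momentum, or an exact form
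$DY'_{\alpha\beta}$ to the spin, with bilinear $Y$ and $Y'$. By
(\ref{Shat}), the spin determines the energy-momentum up to such terms. So
we only have to find the conserved spin currents.

We need two facts about a conserved bilinear current $j^\alpha\eta_\alpha$.
The first is that {\it on a plane wave solution $j^\alpha$ is parallel to
$p^\alpha$}. In a superposition of two such waves, the mixed term reads
$\ol{u'}j^\alpha(p',p)u\,e^{-i(p-p')\cdot x}$, with a polynomial matrix
$j^\alpha(p',p)$. Conservation requires
\begin{equation}\label{ward}
(p-p')_\alpha\,\ol{u'}j^\alpha(p',p)u=0\,.
\end{equation}
Let $(p',u')$ be a Lorentz transform of $(p,u)$, and differentiate at the
identity. The infinitesimal changes of $p$ fill the hyperplane orthogonal
to $p$, which proves the claim. The argument also applies to a null vector
$p$. The second fact is that {\it a conserved bilinear current which
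vanishes on all plane wave solutions with $p\in H$ equals, on solutions,
the derivative of a bilinear two-form}. This is proved in the Appendix.

Let us evaluate the convective spin (\ref{tc}) on a plane wave:
\begin{equation}\label{tcpw}
2\tau^{(c)}_{\alpha\beta}=\frac1m\,\big(\ol\chi\,{\sf N}s_{\alpha\beta}
\chi\big)\,p^\gamma\eta_\gamma\,.
\end{equation}
At rest, $\chi$ contains only time derivatives, so that rotations act on
it through $u$ alone. Hence
$2\tau^{(c)}_{ab}=\langle s_{ab}\rangle\eta_0$. By the Wigner-Eckart
theorem, a triple of hermitian forms in $u$ which transforms as a vector
is a real multiple of $\langle s_a\rangle$, where $s_1:=s_{23}$ etc. In
particular, $\tau^{(c)}_{0a}$ is a multiple of
$\langle s_a\rangle\eta_0$.

This multiple depends on $\rho$ and can be given any value. Let
$z^\alpha=\ol\chi\,{\sf B}^\alpha\chi$ be a real bilinear, with $\chi$
enlarged if necessary. The density $\rho+\kappa D_\alpha z^\alpha$ has the
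same symbol as $\rho$ and is again admissible. On a derivative, the
generators act as
$\ell_{\alpha\beta}(D_\gamma\chi)=D_\gamma(\ell_{\alpha\beta}\chi)+
D_{[\alpha}\chi\,o_{\beta]\gamma}$. The first of these terms combines with
the one in which the left factor is differentiated, and the two cancel on
a plane wave. The second term changes (\ref{tcpw}) by
\begin{equation}\label{shift}
\delta\tau^{(c)}_{\alpha\beta}=-\frac\kappa m\,p_{[\alpha}z_{\beta]}\,
p^\gamma\eta_\gamma\,.
\end{equation}
Choose $z^\alpha=\eta^{\alpha\beta\gamma\delta}\tau^{(c)}_{\beta\gamma\delta}$.
At rest, $z^a$ is a nonzero multiple of $\langle s_a\rangle$, and the
assertion follows. We now fix $\rho$ so that $\tau^{(c)}_{0a}=0$ at rest.

The dual ${}^\star\tau^{(c)}_{\alpha\beta}:=\frac12
\eta_{\alpha\beta}{}^{\gamma\delta}\tau^{(c)}_{\gamma\delta}$ is conserved
as well. At rest it has only $0a$ components. For real $\xi$ and $\zeta$,
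put
\begin{equation}
\tau^{\xi,\zeta}_{\alpha\beta}:=\xi\,\tau^{(c)}_{\alpha\beta}
+\zeta\,{}^\star\tau^{(c)}_{\alpha\beta}\,.
\end{equation}
Let $\hat\tau_{\alpha\beta}$ be any conserved bilinear spin current. At
rest it is proportional to $\eta_0$, by the first fact, and its $ab$ and
$0a$ components form two vectors. Hence it agrees at rest with exactly one
$\tau^{\xi,\zeta}$. By covariance the two agree for all $p\in H$, and the
second fact gives $\hat\tau\cong\tau^{\xi,\zeta}+DY'$. Conversely, every
$\tau^{\xi,\zeta}$ is reached by $X=\mu[\tau-\tau^{\xi,\zeta}]$ and $Y=0$.
With (\ref{Shat}) we conclude:
\medskip

(II) {\it Up to improvement terms, the symmetric relocalizations of a
massive field of spin $s>0$ are exactly
\begin{equation}\label{plane}
\hat\Sigma_\alpha\cong t_\alpha+D\mu_\alpha[\tau^{\xi,\zeta}]\,,\qquad
\hat\tau_{\alpha\beta}\cong\tau^{\xi,\zeta}_{\alpha\beta}\,.
\end{equation}
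The two real numbers $\xi$ and $\zeta$ are uniquely determined.}
\medskip

The Belinfante-Rosenfeld currents lie at the origin of this plane. By
(\ref{tcpw}) and (\ref{shift}), the Gordon decompositions with all
admissible densities fill the line $\xi=1$.

\section{Trivial Lagrangians and the uniqueness of the decomposition}

Which points of the plane (\ref{plane}) belong to a Lagrangian? Let
$L'={\cal L}'\eta$, where ${\cal L}'$ is a smooth Lorentz invariant
function of $\Psi$ and finitely many of its covariant derivatives. We call
$L'$ {\it equivalent} to $L$ if, on a flat background,
\begin{equation}\label{equiv}
L'=L+dU+\hbox{terms at least quadratic in $E$ and its derivatives}.
\end{equation}
The three-form $U$ may depend on $\Psi$ and on any finite number of its
derivatives, and it need not be bilinear. By (I), $L^{(c)}$ is equivalent
to $L$. If all terms in (\ref{equiv}) are bilinear, we call $L'$ a {\it
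bilinear equivalent}. In this case ${\cal L}-{\cal L}'$, with the
quadratic terms removed, has vanishing symbol. Then (\ref{null}) applies
and shows that the currents of $L'$ are a relocalization (\ref{reloc}).

There is one component of the spin which no equivalence can alter. To find
it we use Whitham's averaged Lagrangian \cite{whitham}. The argument does
not need (\ref{div}). Take a solution $\Psi=u\,e^{-ip\cdot x}$ with
\begin{equation}\label{hel}
p\ne0\,,\qquad p_1=p_2=0\,,\qquad s_{12}\,u=\lambda u\,.
\end{equation}
For any covector $k$, let $f'(k)$ be the value of ${\cal L}'$ on the flat
plane wave $u\,e^{-ik\cdot x}$, averaged over the phase. The average of
$dU$ is zero because $U$ is periodic. Moreover $E=O(k-p)$ on this wave.
Therefore
\begin{equation}\label{av}
f'(k)=\ol u\Lambda(k)u+O\big(|k-p|^2\big)\,.
\end{equation}

Now keep $\Psi$ and the coframe fixed and switch on the connection
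$\Gamma^{12}=-\Gamma^{21}=\varepsilon\,dt$, with constant $\varepsilon$.
Since $2\ell_{12}u=i\lambda u$, we have
\[
D_\alpha\Psi=-ik_\alpha\Psi\,,\qquad
k_\alpha=p_\alpha-\varepsilon\lambda\,\delta^0_\alpha\,.
\]
The covector $k_\alpha$ has no components in the plane of rotation, so
$Dk_\alpha=0$. All repeated covariant derivatives of $\Psi$ are thus those
of a flat plane wave with momentum $k$, and the average of ${\cal L}'$ is
$f'(k)$. On the other hand, (\ref{var}) gives
$\delta L'=2\varepsilon\,\tau'_{12}{}^0\,\eta$ plus the derivative of a
periodic form. Comparison with (\ref{av}) and (\ref{pw}) yields
\begin{equation}\label{inv}
\hbox{phase average of }\;2\tau'_{12}{}^0=\lambda\,n^0\,,
\end{equation}
for {\it every} Lagrangian equivalent to $L$.

At rest, the spin (\ref{plane}) has $2\hat\tau_{12}{}^0=\xi\lambda n^0$,
and improvement terms do not contribute. We can choose $\lambda=s$, and
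$n^0\neq0$. Hence (\ref{inv}) forces $\xi=1$:
\medskip

(III) {\it Up to improvement terms, a symmetric relocalization consists of
the canonical currents of an equivalent Lagrangian if and only if $\xi=1$,
that is, if and only if it is a Gordon decomposition. If, in addition,
$p^\beta\hat\tau_{\alpha\beta}=0$ on plane waves, then it is unique up to
improvement terms.}
\medskip

The additional condition is $\zeta=0$. It says that the spin carries no
mass dipole moment in the rest frame. Thus the suggestion of \cite{KRH} is
correct for canonical currents, and for every spin. For general
relocalizations the freedom is that given in (II).

\section{Belinfante symmetrization and massless fields}

The Belinfante-Rosenfeld relocalization is characterized by
$\hat\tau_{\alpha\beta}\cong0$. This contradicts (\ref{inv}), whatever the
superpotential $Y_{\alpha\beta}$ may be. Since $L^{(c)}+dU$ is equivalent
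to $L$, it makes no difference if we start from the convective currents.

One might ask for less, namely for a bilinear equivalent with
$\Sigma'_\alpha\cong t_\alpha$ and any spin. Under (\ref{reloc}), the total
angular momentum current $\tau_{\alpha\beta}+x_{[\alpha}\Sigma_{\beta]}$
changes by the exact form $-d(Y_{\alpha\beta}+x_{[\alpha}X_{\beta]})$. For
rapidly decreasing wave packets, the pairs $(t,0)$ and $(t,\tau')$ would
thus have the same total angular momentum. This means
$\int\tau'_{12}{}^0\,d^3x=0$. Take the packet
\[
\Psi=\int d^3p\;\varphi({\bf p})\,\Delta(p)N(p)u\;e^{-ip\cdot x}\,,
\qquad p\in H\,,
\]
where $u$ is a solution at rest with $\lambda=s$, and $\varphi$ is smooth
and supported near ${\bf p}=0$. By Parseval's formula, the integral is
$(2\pi)^3\int d^3p\,|\varphi|^2$ times a mean of the plane wave values of
$\tau'_{12}{}^0$. By (\ref{proj}), (\ref{inv}), and continuity, it is not
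zero if the support is small. This settles the problem left open in
\cite{HMMO}:
\medskip

(IV) {\it For a massive field of spin $s>0$, no three-form $U$, of any
order and bilinear or not, generates the Belinfante-Rosenfeld
relocalization from the canonical or from the convective currents.
Moreover, no bilinear equivalent of $L$ has $t_\alpha$ as its canonical
energy-momentum current.}
\medskip

The same invariant shows why the mass is needed. Drop (\ref{div}), and
suppose that $L$ has a solution (\ref{hel}) with a null vector $p$, on
which the little group of $p$ acts by a phase. Suppose that a bilinear
equivalent $L'$ has a symmetric canonical energy-momentum. Its spin is
then conserved. By the first fact of Sec.~4, on our plane wave
$\tau'_{\alpha\beta}=S_{\alpha\beta}\,p^\gamma\eta_\gamma$. Phases drop out
of bilinears, so $S_{\alpha\beta}$ is invariant under the little group.
Regard $S_{\alpha\beta}$ as a traceless complex $2\times2$ matrix. It
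commutes with ${\rm diag}(i,-i)$, the generator of rotations, and is
therefore diagonal. It also commutes with the strictly triangular
matrices, which generate the null rotations. Hence it vanishes, and
(\ref{inv}) requires $\lambda n^0=0$:
\medskip

(V) {\it If a bilinear Lagrangian has such a massless solution with
helicity $\lambda\ne0$ and $n^0\ne0$, then none of its bilinear
equivalents has a symmetric canonical energy-momentum, or a separately
conserved canonical spin.}
\medskip

This applies to the massless Dirac field, with a chiral spinor $u$ and
$n^0=u^\dagger u$. The singularity of the Gordon decomposition at $m=0$
can therefore not be removed by any other choice of the convective
Lagrangian.

\section{Gravitational moments and $g$-factors}

We return to the massive field of spin $s>0$ and give it an electric
charge, $\tau_K=i$. On a plane wave $D\Phi=-i\,p\,\Phi$, with
$p:=p_\alpha\vartheta^\alpha$. Then (\ref{U}), (\ref{MT}), and (\ref{MP})
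give $U=W-p\wedge\ol\Phi{\sf S}\Phi/2m$ and
\begin{equation}\label{Mpw}
P=\frac e{2m}\,\ol\Phi{\sf S}\Phi\,,\qquad
\check M_\alpha=\frac{p_\alpha}{2m}\,\ol\Phi{\sf S}\Phi
+e_\alpha\rfloor U\,.
\end{equation}
We expand two-forms as $P=\frac12P^{\alpha\beta}\eta_{\alpha\beta}$, so
that $dP=\partial_\beta P^{\alpha\beta}\eta_\alpha$. The spatial
components $P^{ab}$ describe the ring currents.

Let $\Phi[u]$ be the multiplet of a solution at rest. By the Wigner-Eckart
theorem there is a real number $g$ such that
\begin{equation}\label{g}
\ol{\Phi[u']}\;{\sf S}^{ab}\,\Phi[u]=g\;\ol{u'}Ns^{ab}u\,.
\end{equation}
This number depends on $L$ alone, and not on the choice of $\rho$ or
${\sf S}$. To see this, take two plane waves with $p,p'\in H$ and
${\bf p}'=-{\bf p}$. The mixed term of (\ref{Jc}) is parallel to $p+p'$ and
has no spatial components. By (\ref{g3}), the mixed term of $J^a$ is that
of $\partial_bP^{ab}$. Its part linear in ${\bf p}$ determines $P^{ab}$ at
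rest. So $g$ is the {\it gyromagnetic factor} of the field.

The form $e_0\rfloor U=U^a\eta_{a0}$ does not contribute to
$\check M_0{}^{ab}$. For the Lorentz moment (\ref{ML}) we use
$s_{cd}\Phi[u]=\Phi[s_{cd}u]$, which holds at rest. Then (\ref{g}) can be
applied to both of its terms, and we find:
\medskip

(VI) {\it For a particle at rest, the moments} (\ref{MT})-(\ref{MP}) {\it
have the values
\begin{equation}\label{gfac}
P^{ab}=g\,\frac e{2m}\langle s^{ab}\rangle\,,\quad
\check M_0{}^{ab}=\frac g2\,\langle s^{ab}\rangle\,,\quad
2M_{cd}{}^{ab}=\frac g{4m}\langle s^{ab}s_{cd}+s_{cd}s^{ab}\rangle\,.
\end{equation}
The translational factor $g_1$ and the Lorentz factor $g_2$ both equal the
gyromagnetic factor $g$.}
\medskip

To explain the last sentence, recall that $2\tau_{\alpha\beta}$ is the
physical spin current. In a state with $s_{12}u=\lambda u$ and $\rho=1$,
the components $P^{12}$, $\check M_0{}^{12}$, and $2M_{12}{}^{12}$ are
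$g\lambda/2m$ times the respective charges $e$, $m$, and $\lambda$. For
the electron this gives $g_1=g_2=2$, as anticipated in \cite{HMMO}. It was
also observed there that the Lorentz moment is not proportional to the
spin vector. The reason is visible in (\ref{gfac}): for $s=1/2$ the
anticommutator is a multiple of the unit matrix. For $s\ge1$ and $g\neq0$
the Lorentz moment has a quadrupole part, which measures the spin
alignment.

The value $2$ is not universal. Consider the Singh-Hagen Lagrangian
\cite{SH} for a half-integer spin $s$. Up to a sign, it is the Dirac
Lagrangian of a symmetric $\gamma$-traceless tensor-spinor $\psi$, plus
terms which contain auxiliary fields. On free solutions the auxiliary
fields vanish, and $\psi$ is transverse and obeys the Dirac equation. The
electric current is then the Dirac current of $\psi$, with
$\widehat\sigma^{ab}$ acting on the spinor index alone. At rest, this is
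one of $2s$ symmetrized two-spinor indices, so that
$\langle\widehat\sigma^{ab}\rangle=\langle s^{ab}\rangle/s$. We recover
the known value $g=1/s$ \cite{Bel53,SH}, and (VI) gives
\begin{equation}
g_1=g_2=1/s\,.
\end{equation}

\section{Discussion}

The splitting of energy-momentum and spin into convective and polarization
parts requires no special algebra of the field. It follows from the
existence of a Klein-Gordon divisor. The moments keep the form which they
have for the electron, with $\Psi$ and ${}^\ast\widehat\sigma$ replaced by
$\Phi$ and ${\sf S}$, apart from a term which couples to the torsion
trace. Among the relocalizations with a conserved spin, the Gordon
decompositions are singled out by being canonical. The number $\xi$ is the
fraction of the angular momentum of a particle at rest which is assigned
to the spin current. A relocalization can give it any value, whereas all
equivalent Lagrangians have $\xi=1$.

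Some limits of these results should be kept in mind. Eq.~(\ref{master}) is
an identity between Lagrangians. It does not cure the consistency and
causality problems of higher spin equations in external fields \cite{VZ}.
Condition (\ref{div}) excludes Lagrangians with a local gauge invariance,
and (V) does not cover potentials on which the little group acts by a
phase only up to gauge transformations. Finally, the classification (II)
refers to bilinear currents of free fields.

\section{Appendix}

The coframe $\vartheta^\alpha$ is orthonormal for the metric
$o_{\alpha\beta}={\rm diag}(+1,-1,-1,-1)$, and $e_\alpha$ is the dual
frame. The indices $a,b,c,d$ are spatial. Brackets around indices have
weight one. From the volume form $\eta$ we build
$\eta_\alpha=e_\alpha\rfloor\eta$,
$\eta_{\alpha\beta}=e_\beta\rfloor\eta_\alpha$, and so on. Then
\[
\vartheta^\beta\wedge\eta_\alpha=\delta^\beta_\alpha\eta\,,\qquad
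\vartheta^\gamma\wedge\eta_{\alpha\beta}
=\delta^\gamma_\beta\eta_\alpha-\delta^\gamma_\alpha\eta_\beta\,,\qquad
D\eta_{\alpha\dots}=T^\gamma\wedge(e_\gamma\rfloor\eta_{\alpha\dots})\,,
\]
where $T^\alpha=d\vartheta^\alpha+\Gamma^{\beta\alpha}\wedge\vartheta_\beta$.
Three-forms are expanded as
$\tau_{\alpha\beta}=\tau_{\alpha\beta}{}^\gamma\eta_\gamma$. On vectors,
$(\ell_{\alpha\beta}V)_\gamma=V_{[\alpha}o_{\beta]\gamma}$. On Dirac
spinors, $\ell_{\alpha\beta}=\frac i4\widehat\sigma_{\alpha\beta}$, with
$\widehat\sigma_{\alpha\beta}=i\gamma_{[\alpha}\gamma_{\beta]}$ and
${}^\ast\widehat\sigma=\frac12\widehat\sigma^{\alpha\beta}\eta_{\alpha\beta}$.

Modulo $p^2-m^2$, a polynomial in $p$ can be written as
$A({\bf p})+p_0B({\bf p})$. If it vanishes on $H$, then $A=B=0$, because
$\sqrt{m^2+{\bf p}^2}$ is not a rational function. This is the
divisibility used in (\ref{Q}). The same argument, applied to $p$ and then
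to $p'$, shows that a polynomial which vanishes on $H\times H$ lies in the
ideal $I$ generated by $p^2-m^2$ and $p'^2-m^2$.

We finally prove the second fact of Sec.~4. It is a version of the
familiar principle that currents without charges are trivial, cf.\
\cite{BBH}. We need a superpotential which does not depend on the
coordinates, and therefore give a direct proof. Put
\[
\tilde\jmath^\alpha:=\Delta(p')\,j^\alpha(p',p)\,\Delta(p)\,,\qquad
q:=p-p'\,,\qquad k:=\tfrac12(p+p')\,.
\]
The ideal $I$ is generated by $k\cdot q$ and
$\omega:=k^2+q^2/4-m^2$. By (\ref{ward}), there are polynomial matrices
$A$ and $B$ with
\[
q_\alpha\tilde\jmath^\alpha=A\;k\cdot q+B\,\omega\,.
\]
Setting $q=0$ shows that $B$ vanishes there, so $B=q_\alpha B^\alpha$.
Hence $c^\alpha:=\tilde\jmath^\alpha-Ak^\alpha-B^\alpha\omega$ satisfies
$q_\alpha c^\alpha=0$ identically. Differentiate this equation with respect
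to $q$. For the part $c^\alpha_r$ of degree $r$ in $q$, we get
\[
(r+1)\,c^\alpha_r=q_\beta\left(\frac{\partial c^\alpha_r}{\partial q_\beta}
-\frac{\partial c^\beta_r}{\partial q_\alpha}\right).
\]
In particular $c^\alpha=0$ at $q=0$. By hypothesis
$\tilde\jmath^\alpha=0$ for $q=0$ and $k\in H$, so $A$ vanishes there as
well. Thus $A=\omega A_0+q_\beta A^\beta$, and
\[
Ak^\alpha\equiv q_\beta\,(A^\beta k^\alpha-A^\alpha k^\beta)\pmod I\,.
\]
Altogether $\tilde\jmath^\alpha\equiv q_\beta Z^{\alpha\beta}\pmod I$, with
an antisymmetric polynomial $Z^{\alpha\beta}$.

Multiply by $N(p')$ from the left and by $N(p)$ from the right. By
(\ref{proj}) and (\ref{div}), $j^\alpha(p',p)$ differs from
$q_\beta N(p')Z^{\alpha\beta}N(p)$ only by terms with a factor
$\Lambda(p')$ on the left or $\Lambda(p)$ on the right. These correspond
to expressions which vanish on all solutions, while $q_\beta$ corresponds
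to the total derivative $i\partial_\beta$. This gives the required
two-form.

If the current carries further indices, we apply the construction to each
component. The two-form can then be chosen covariant. Indeed, it solves a
linear equivariant equation with an invariant right-hand side in a
finite-dimensional representation of $SL(2,\mathbb C)$. Such
representations are completely reducible, so the invariant part of a
solution is again a solution. For a real current we take the real part.

\end{document}
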